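\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\Sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\diam}[1]{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\eps}{\varepsilon}
\newtheorem{assumption}[theorem]{Assumption}

\title{Learning Probabilistic Coalgebras by Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Angluin's algorithm needs exact answers to its queries, and a probabilistic system supplies only samples. We show that samples suffice if the learner can return to states it has visited. Every probabilistic input-output system of finite rank, and in particular every partially observable Markov decision process, is learnable in polynomial time from sampled successors and equivalence queries. The state space may be infinite, and nothing is assumed about observability, separation or conditioning. Up to a given horizon, the learned model is accurate in total variation under all adaptive schedulers at once. For systems with a finite bisimulation quotient we also learn a model no larger than that quotient, accurate under all branching experiments of a given size.
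\end{abstract}

\section{Introduction}
\label{sec:intro}

Active learning builds a model of a system by experimenting with it. For deterministic automata, Angluin's algorithm~\cite{Angluin87} does so in polynomial time. Barlocco, Kupke and Rot~\cite{BKR19} carried the algorithm over to coalgebras. Their learner holds \emph{states} of the unknown system, asks for their successors, and evaluates logical \emph{tests} on them. All answers are exact, and termination is proved for systems with finitely many states up to logical equivalence. They point to two further goals: systems with quantitative information, and tables in which a successor need only be a combination of rows.

We reach both goals for probabilistic systems, with a polynomial bound on the running time. Our learner cannot inspect a state, compare two states, or ask for a probability. It can only give an input to a state it has met before, and receive a random output and successor. This is the access offered by a simulator with checkpoints. As usual, the learner may also submit a conjecture. A counterexample is now a \emph{scheduler}, that is, a strategy for choosing inputs on the basis of earlier outputs, under which conjecture and system behave differently.

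The cost of learning is governed by the \emph{rank} of the system, the dimension of the space of its trace predicates. A system with $n$ hidden states has rank at most $n$, and so do many systems with infinitely many behaviours. Our main result (Theorem~\ref{thm:main}) is that every system of rank $n$ can be learned in polynomial time, with a number of equivalence queries that is linear in $n$ up to a logarithmic factor. We know of no earlier polynomial-time algorithm that learns arbitrary partially observable Markov decision processes (POMDPs), for all schedulers, from samples and counterexamples.

The proof has three ingredients. We introduce modal formulas with \emph{multiplicities}, which turn exponentially unlikely traces into tests that can be evaluated by experiment (Section~\ref{sec:tests}). The important fact is that, under every scheduler, a typical trace gives a test that can be evaluated efficiently at \emph{every} state. Next, a volume argument bounds the number of times that a new state or test can be far from the old ones (Section~\ref{sec:hulls}). Finally, a linear program turns a noisy table into a conjecture, in such a way that errors add up along a trace and do not multiply (Section~\ref{sec:learning}). A second, simpler algorithm treats finite systems and the branching experiments that characterise bisimilarity (Section~\ref{sec:bisim}). Proofs are in the appendix.

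\paragraph{Related work.}
Weighted automata over a field are learnable from exact values~\cite{BBBKV00}. The sampling-based algorithm of Tappler et al.~\cite{TABEL19} converges in the limit, for Markov decision processes whose state is determined by the trace. When the state is hidden and only independent runs are available, learning is as hard as learning parity with noise~\cite{MR05}. Algorithms for that setting make assumptions on singular values or observability~\cite{HKZ12,GMR22}. Returning to earlier states has been studied in reinforcement learning, for states that the learner can see~\cite{MFR24}.

Closest to our work are three papers on systems \emph{without inputs}. Kakade et al.~\cite{KKMZ23} asked whether every low-rank distribution on words can be learned from samples conditioned on prefixes of the learner's choice, and Liu and Moitra~\cite{LM25} showed that it can. Golowich, Liu and Shetty~\cite{GLS25} treat a different class, defined by the rank of log-probabilities. In each case there is a single distribution to approximate, and its conditionals can be queried directly. Here an adversary chooses among all schedulers, and no conditioning oracle is given. The learnability theorem of~\cite{LM25} is a special case of Corollary~\ref{cor:fixed}.

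We use several existing ideas. Barycentric spanners and the determinant argument behind them are due to Awerbuch and Kleinberg~\cite{AK08}. Rescaling the probability of a continuation by a reference probability occurs in~\cite{KKMZ23,LM25}. Fitting the coefficients along a sequence by a linear program, over a growing set of tests, comes from~\cite{GLS25}. Our tests are evaluated by the splitting method of rare-event simulation~\cite{KH51,AV94}. Experiments that copy states go back to Larsen and Skou~\cite{LS91}, and the counterexample analysis of Section~\ref{sec:bisim} follows Rivest and Schapire~\cite{RS93}.

\section{Learning by Example}
\label{sec:examples}

Consider a system with states $x\in[0,1]$, initial state $0$ and inputs $0,1,r$. On input $b\in\{0,1\}$ it outputs $0$ and moves to $(x+b)/2$. On input $r$ it outputs $1$ with probability $x$ and $0$ otherwise, and moves to the state named by its output. All dyadic rationals in $[0,1]$ are reachable, and no two of them behave alike. A learner that adds a row for each new behaviour never stops.

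However, the probability of any trace is an affine function of $x$. The row of state $1/2$, for instance, is the average of the rows of $0$ and $1$. With exact answers we could close the table up to linear combinations and read off a weighted automaton of dimension two. Sampled answers cause two difficulties.

The first is that the transition matrices are known only approximately. In general their entries have both signs, and a product of $k$ such matrices can magnify the error exponentially in $k$. We therefore never form these matrices. To predict the value of a trace, our conjecture looks for a whole sequence of \emph{bounded} combinations of rows, one for each position, that fits the table as well as possible.

The second is that traces are unlikely. If a system emits fair coin tosses, each trace of length $k$ has probability $2^{-k}$, and the corresponding column is empty for all practical purposes. So we change the experiment. We take each step \emph{twice} from every state in hand, keep the successors that gave the desired output, and count the survivors at the end. The count has mean $1$ and variance $k/2$, and a few repetitions estimate it well. For an unknown system the right number of repetitions varies from step to step, and a choice that suits one starting state might make the population explode from another. We will see that small rank makes this unlikely.

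\section{Preliminaries}
\label{sec:prelims}

Fix finite non-empty sets $A$ of inputs and $O$ of outputs, and put $\Sigma=A\times O$. A \emph{system} $(X,\gamma,x_0)$ consists of a measurable space $X$, a state $x_0\in X$, and probability measures $\gamma(x,a)$ on $O\times X$ that depend measurably on $x$. Thus it is a pointed coalgebra for the functor $\mathcal{G}(O\times -)^A$, where $\mathcal{G}$ is the Giry functor.

\paragraph{Predicates and rank.}
For $\sigma=(a,o)$ and a bounded measurable $f\colon X\to\mathbb{R}$, let
\[
(\diam{\sigma}f)(x)=\E_{(o',x')\sim\gamma(x,a)}\bigl[\mathbf{1}_{o'=o}\,f(x')\bigr].
\]
For $w=\sigma_1\cdots\sigma_k$ write $\diam{w}=\diam{\sigma_1}\cdots\diam{\sigma_k}$ and $p_w=\diam{w}1$. So $p_w(x)$ is the probability that $x$ answers the inputs of $w$ with the outputs of $w$.

\begin{definition}
The space of \emph{predicates} is $F=\mathrm{span}\{p_w\mid w\in\Sigma^*\}$, with the supremum norm. The \emph{rank} of the system is $\dim F$.
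\end{definition}
Each $\diam{\sigma}$ maps $F$ to itself and does not increase norms. We identify a state $x$ with the functional $f\mapsto f(x)$ in the dual space $F^*$. It has norm at most $1$.

\begin{example}\label{ex:rank}
\begin{enumerate}
\item A system with $n$ states has rank at most $n$. This covers Mealy machines, hidden Markov models and POMDPs.
\item If $X\subseteq\mathbb{R}^n$ and each $p_w$ is linear, the rank is at most $n$. This covers the belief states of a POMDP, and predictive state representations~\cite{LSS01}.
\item If $\gamma(x,a)=\sum_{i=1}^d\phi_i(x,a)\mu_i$ for finite signed measures $\mu_i$, the rank is at most $d|A|+1$, whatever the space $X$.
\item Take a distribution on $O^H$ such that, for each $t<H$, the matrix of conditional probabilities of suffixes given prefixes of length $t$ has rank at most $d$, as in~\cite{LM25}. Its prefixes of positive probability form a system with one input, in which complete words emit a fixed output forever. The rank is at most $dH+1$.
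\end{enumerate}
\end{example}

\paragraph{Schedulers and beliefs.}
Fix a horizon $H\geq1$. A \emph{scheduler} $\pi$ assigns to each $h\in\Sigma^{<H}$ a distribution on $A$. Using it to choose the inputs gives a random \emph{run} $x_0,\sigma_1,x_1,\dots,\sigma_H,x_H$. The \emph{trace} $w=\sigma_1\cdots\sigma_H$ of the run has distribution $P^\pi(w)=\pi(w)\,p_w(x_0)$, where $\pi(w)$ is the product of the probabilities with which $\pi$ chooses the inputs of $w$. We write $w[i,j]=\sigma_{i+1}\cdots\sigma_j$.

For $h$ with $p_h(x_0)>0$, the \emph{belief} $\beta_h\in F^*$ is given by $\beta_h(f)=(\diam{h}f)(x_0)/p_h(x_0)$. We put $p(u\mid h)=\beta_h(p_u)$. Under any scheduler,
\begin{equation}\label{eq:belief}
\beta_h=\E\bigl[x_i\bigm| w[0,i]=h\bigr]\quad\text{in }F^*
\end{equation}
whenever the condition has positive probability. Indeed, the expectation of $f(x_i)\mathbf{1}_{w[0,i]=h}$ is $\pi(h)(\diam{h}f)(x_0)$.

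\paragraph{Successor queries.}
The learner holds states only as opaque names, and initially holds $x_0$. In a \emph{successor query} it presents a state $x$ that it holds and an input $a$. It receives an independent sample $(o,x')\sim\gamma(x,a)$, with a fresh name for $x'$, and it keeps $x$. A query takes one unit of time.

\section{Bounded Tests}
\label{sec:tests}

\begin{definition}
\emph{Tests} and their semantics in $F$ are given by
\[
\varphi::=\top\mid\diam{\sigma}_m\varphi,\qquad
\Sem{\top}=1,\qquad \Sem{\diam{\sigma}_m\varphi}=m\cdot\diam{\sigma}\Sem{\varphi},
\]
where $\sigma\in\Sigma$ and the \emph{multiplicity} $m$ is a positive integer. For $B\geq 1$, the test $\diam{\sigma_1}_{m_1}\cdots\diam{\sigma_k}_{m_k}\top$ is \emph{$B$-bounded} if $m_i\leq B$ for all $i$, and
$\|m_{i+1}\cdots m_j\,p_{\sigma_{i+1}\cdots\sigma_j}\|\leq B$ for all $0\leq i<j\leq k$.
\end{definition}
If $\varphi$ is $B$-bounded, so is $\diam{\sigma}_1\varphi$. The next lemma takes the place of membership queries.

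\begin{lemma}\label{lm:estimate}
There is a procedure that, given a test $\varphi$ of length $k$, a state $x$ that the learner holds, and $B,\eta,\delta$, runs in time polynomial in $k$, $B$, $1/\eta$ and $\log(1/\delta)$. If $\varphi$ is $B$-bounded, then with probability at least $1-\delta$ it returns $\Sem{\varphi}(x)$ up to an error of $\eta$.
\end{lemma}

We obtain bounded tests from traces. For $w\in\Sigma^H$ with $p_w(x_0)>0$, indices $0\leq i\leq j\leq H$ and $\sigma\in\Sigma$, define the predicates
\[
\ell^w_{i,j}=\frac{p_{w[i,j]}}{p(w[i,j]\mid w[0,i])},\qquad
g^w_{i,j,\sigma}=\frac{p_{w[i,j]\sigma}}{p(w[i,j]\mid w[0,i])}.
\]
Note that $0\leq g^w_{i,j,\sigma}\leq\ell^w_{i,j}$. Let $G(w)$ be the set of all $g^w_{i,j,\sigma}$ with $j<H$.

\begin{definition}
Let $\Lambda$ be a positive integer. The trace $w$ is \emph{$\Lambda$-tame} if $\|\ell^w_{i,j}\|\leq\Lambda$ for all $i\leq j$, and $p(\sigma_j\mid w[0,j-1])\geq1/\Lambda$ for all $j\geq 1$.
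\end{definition}
So no state makes a segment of a tame trace much more likely than the preceding part of the trace already does.

\begin{proposition}\label{prop:tame}
If the rank is at most $n$, then under every scheduler the trace fails to be $\Lambda$-tame with probability at most $3nH^2|O|/\Lambda$.
\end{proposition}

It remains to choose the multiplicities. Given $w$ and $m_1,\dots,m_t$, put for $0\leq i\leq j\leq t$
\[
v_i=m_1\cdots m_i\,p_{w[0,i]}(x_0),\qquad
\psi_{i,j,\sigma}=\diam{\sigma_{i+1}}_{m_{i+1}}\cdots\diam{\sigma_j}_{m_j}\diam{\sigma}_1\top .
\]
Directly from the definitions,
\begin{equation}\label{eq:scale}
m_{i+1}\cdots m_j\,p_{w[i,j]}=\frac{v_j}{v_i}\,\ell^w_{i,j},\qquad
\Sem{\psi_{i,j,\sigma}}=\frac{v_j}{v_i}\,g^w_{i,j,\sigma}.
\end{equation}
From now on $B=8\Lambda$. We call $m_1,\dots,m_t\in\{1,\dots,B\}$ \emph{calibrated} for $w$ if $1/2\leq v_i\leq4$ for all $i\leq t$. The empty sequence is calibrated, as $v_0=1$. To \emph{calibrate} a word, we obtain for $t=0,1,\dots$ an approximation $u$ of $\Sem{\psi_{0,t,\sigma_{t+1}}}(x_0)$, and set
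\begin{equation}\label{eq:calibrate}
m_{t+1}=\bigl\lceil 1/\max(u,1/B)\bigr\rceil .
\end{equation}

\begin{lemma}\label{lm:calibrate}
Let $w$ be $\Lambda$-tame, let $t<H$, and let $m_1,\dots,m_t$ be calibrated for $w$. Then the tests $\psi_{i,j,\sigma}$ with $j\leq t$ are $B$-bounded. If the error of $u$ in~\eqref{eq:calibrate} is at most $1/(4\Lambda)$, then $m_1,\dots,m_{t+1}$ is calibrated for $w$.
\end{lemma}

\section{Hulls of States and Tests}
\label{sec:hulls}

With exact answers, a learner makes progress whenever a linear span grows. With approximate answers, only combinations with small coefficients are of use. For a finite subset $V$ of a normed space of dimension at most $n$, let
\[
\hull(V)=\Bigl\{\sum_{v\in V}c_v v\Bigm| \sum_{v\in V}|c_v|\leq 2n\Bigr\}.
\]
This set is convex and contains $0$. The bound $2n$ does not depend on $|V|$, so enlarging a table will not force us to estimate its entries more precisely.

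\begin{lemma}\label{lm:volume}
Let $0<\rho\leq D$, and let $z_1,\dots,z_k$ be vectors of norm at most $D$ such that $\dist(z_i,\hull\{z_1,\dots,z_{i-1}\})>\rho$ for all $i$. Then $k\leq n\log_2(2nD/\rho)$.
\end{lemma}
We apply this on both sides of the duality, to predicates in $F$ and to states in $F^*$. A conjecture will have to express beliefs, whereas the learner can only collect states. The following lemma connects the two.

\begin{lemma}\label{lm:jensen}
Let $S$ be a finite set of states, let $\eps,\eta>0$ and put $\theta=\eps\eta/(8H)$. Suppose that, with probability greater than $\eps/4$ under a scheduler $\pi$, some belief $\beta_{w[0,i]}$ with $i<H$ is at distance more than $\eta$ from $\hull(S)$. Then, with probability greater than $\theta$, some state of the run is at distance more than $\theta$ from $\hull(S)$.
\end{lemma}

\section{Learning Algorithm}
\label{sec:learning}

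A \emph{conjecture} is a program $q$ that computes, for $h\in\Sigma^{<H}$ and $a\in A$, a distribution $q(\cdot\mid h,a)$ on $O$. It has no access to the system. It defines a system whose states are histories, and hence a trace distribution $Q^\pi$ for each scheduler. The conjecture is \emph{$\eps$-correct} if
\[
\TV(P^\pi,Q^\pi)\leq\eps\qquad\text{for every scheduler }\pi,
\]
where $\TV$ is total variation distance. In an \emph{equivalence query} the teacher accepts an $\eps$-correct conjecture. Otherwise it returns a \emph{counterexample}: any scheduler with $\TV(P^\pi,Q^\pi)>\eps$. The scheduler is a black box, and drawing an input from it takes one unit of time.

\begin{assumption}
In this section the teacher holds a system of rank at most $n$. The learner knows $A$, $O$, $n$, $H$ and rational numbers $0<\eps,\delta\leq1/2$.
\end{assumption}
The parameters depend on a bound $R$ on the number of rounds, to be chosen later:
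\begin{gather*}
N=\Bigl\lceil\frac{12R}{\eps\delta}\Bigr\rceil,\qquad
\Lambda=\Bigl\lceil\frac{9nH^2|O|RN}{\delta}\Bigr\rceil,\qquad
B=8\Lambda,\qquad
\eta=\frac{\eps}{416H^2B^4},\\
\theta=\frac{\eps\eta}{8H},\qquad
M=\Bigl\lceil\frac{3R}{\theta\delta}\Bigr\rceil,\qquad
K=n\log_2\frac{2n}{\theta}+n\log_2\frac{2n\Lambda}{\eta}.
\end{gather*}
We have made no attempt to optimise them. `Tame' will mean $\Lambda$-tame.

\subsection{Tables and conjectures}

\begin{definition}
A \emph{table} $(S,W,T)$ consists of the following.
\begin{itemize}
\item A finite set $S$ of states held by the learner, with $x_0\in S$.
\item A finite list $W$ of traces, each with multiplicities $m_1,\dots,m_{H-1}$. We write $\Psi$ for the set consisting of $\top$ and all tests $\psi_{i,j,\sigma}$ of these traces, and $G$ for the union of the sets $G(w)$ with $w\in W$.
\item Rational numbers $T(s,\varphi)$ for $s\in S$ and $\varphi\in\Psi\cup\{\diam{\sigma}_1\psi\mid\sigma\in\Sigma,\psi\in\Psi\}$.
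\end{itemize}
The table is \emph{faithful} if every trace in $W$ is tame, its multiplicities are calibrated, and $|T(s,\varphi)-\Sem{\varphi}(s)|\leq\eta$ for every entry.
\end{definition}
As in~\cite{BKR19}, the set $\Psi$ is closed under subformulas. For $c\in\mathbb{R}^S$ we write $T(c,\varphi)=\sum_s c_s\,T(s,\varphi)$.

\begin{definition}\label{def:eval}
Let $\varphi=\diam{\sigma_1}_{m_1}\cdots\diam{\sigma_t}_{m_t}\diam{\sigma}_1\top$, and let $c_0\in\mathbb{R}^S$ be the unit vector at $x_0$. Choose $c_1,\dots,c_t\in\mathbb{R}^S$ with $\|c_i\|_1\leq8n$ so as to minimise
\begin{equation}\label{eq:lp}
\max_{1\leq i\leq t,\ \psi\in\Psi}\ \bigl|\,m_i\,T(c_{i-1},\diam{\sigma_i}_1\psi)-T(c_i,\psi)\,\bigr|,
\end{equation}
and put $\eval(\varphi)=T(c_t,\diam{\sigma}_1\top)$.
\end{definition}
This is a linear program, which we solve by a fixed deterministic polynomial-time algorithm. For $t=0$ there is nothing to choose.

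\begin{definition}\label{def:conj}
The \emph{conjecture of a table} computes $q(\cdot\mid h,a)$, for $h$ of length $t$, as follows. It calibrates $h$ by~\eqref{eq:calibrate}, taking the approximations from $\eval$. With the resulting multiplicities it computes $u_o=\max(0,\eval(\psi_{0,t,(a,o)}))$ for $o\in O$. It returns $q(o\mid h,a)=u_o/\sum_{o'}u_{o'}$, or the uniform distribution if the sum is zero.
\end{definition}
We cannot expect a table to be closed along all traces. It suffices to know along which traces it is.

\begin{definition}\label{def:covered}
A trace $w$ is \emph{covered} by a table if
\begin{enumerate}
\item $w$ is tame;
\item each $\beta_{w[0,i]}$ with $i<H$ is within distance $\eta$ of $\hull(S)$;
\item each element of $G(w)$ is within distance $\eta$ of $\hull(G)$.
\end{enumerate}
\end{definition}
The second condition ensures that~\eqref{eq:lp} has a good solution. The third ensures that \emph{every} good solution gives the right answer.

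\begin{lemma}\label{lm:eval}
Let $w$ be covered by a faithful table, let $t<H$, and let $m_1,\dots,m_t$ be calibrated for $w$. Then for all $\sigma\in\Sigma$,
\[
\bigl|\eval(\psi_{0,t,\sigma})-\Sem{\psi_{0,t,\sigma}}(x_0)\bigr|\leq\frac{\eps}{16H\Lambda}.
\]
\end{lemma}

\begin{theorem}\label{thm:conjecture}
The conjecture of a faithful table satisfies, for every scheduler $\pi$,
\[
\TV(P^\pi,Q^\pi)\leq\eps/4+P^\pi(w\text{ is not covered}).
\]
\end{theorem}

\subsection{The algorithm}

The learner does not try to find out which traces are covered. It runs the counterexample and stores what it sees.

\begin{algorithm}
\caption{Learning a probabilistic system}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets\{x_0\}$; $W\gets$ the empty list
\For{$r=1,\dots,R$}
  \State estimate the missing entries of $T$
  \State submit the conjecture $q$ of $(S,W,T)$
  \If{the teacher accepts} \textbf{return} $q$ \EndIf
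  \State let $\pi$ be the scheduler received
  \State draw $M$ runs under $\pi$ and add their states to $S$
  \State draw $N$ runs under $\pi$, calibrate their traces and add them to $W$
\EndFor
\end{algorithmic}
\end{algorithm}
Both the entries of $T$ and the approximations needed to calibrate new traces come from Lemma~\ref{lm:estimate}, with error $\eta$. The number of these estimates has a polynomial bound known in advance. We choose their confidence so that the failure probabilities sum to at most $\delta/3$.

\subsection{Correctness and Termination}

The next statement allows any scheduler to be supplied in a round, whether or not it is a counterexample.

\begin{theorem}\label{thm:invariant}
With probability at least $1-\delta$, all tables built by Algorithm~\ref{alg:main} are faithful, and there are at most $K$ rounds whose scheduler is a counterexample to the conjecture of that round.
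\end{theorem}
Since $K$ grows only logarithmically with $R$, we may take the least $R$ with $R>K$.

\begin{theorem}\label{thm:main}
For every system of rank at most $n$ and every teacher, with probability at least $1-\delta$, Algorithm~\ref{alg:main} returns an $\eps$-correct conjecture after
\[
\mathcal{O}\Bigl(n\log\frac{nH|O|}{\eps\delta}\Bigr)
\]
equivalence queries. Its running time, and that of each conjecture, is polynomial in $n$, $H$, $|A|$, $|O|$, $1/\eps$ and $1/\delta$.
\end{theorem}
An accepted conjecture is always correct. Hence $\lceil\log_2(1/\delta)\rceil$ attempts, each with failure probability $1/2$, make the running time logarithmic in $1/\delta$. If $n$ is unknown, one can try $n=1,2,4,\dots$ in turn.

If only one scheduler matters, equivalence queries can be dropped.

\begin{corollary}\label{cor:fixed}
Given a scheduler $\pi$ as a black box, successor queries suffice to find a conjecture with $\TV(P^\pi,Q^\pi)\leq\eps$, with probability at least $1-2\delta$, in time polynomial in the same parameters.
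\end{corollary}
In Example~\ref{ex:rank}(4), one conditional sample answers a successor query. So the corollary includes the polynomial-time learnability of low-rank distributions from conditional samples~\cite{LM25}.

\begin{remark}
Neither kind of query can be removed from Theorem~\ref{thm:main}. Consider a Mealy machine that outputs $1$ only on completing a secret binary word of length $H$. It has $\mathcal{O}(H)$ states. A $1/4$-correct conjecture determines the secret, and each successor query rules out at most one candidate. So without equivalence queries, exponentially many successor queries are needed.

Suppose instead that no state other than $x_0$ may be used twice, and that $|A|=1$. There is only one scheduler, so a counterexample says only that the conjecture is wrong, and the learner sees nothing but independent traces. This is the setting in which hidden Markov models encode parity with noise~\cite{MR05}.
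\end{remark}

\section{Learning up to Bisimilarity}
\label{sec:bisim}

Schedulers observe traces. To observe branching, we give the teacher the same power as the learner. An \emph{experiment of size $H$} is a randomised procedure that starts with one state, makes at most $H$ successor queries, and accepts or rejects. Two states of a finite system are bisimilar exactly when every experiment accepts them with the same probability~\cite{LS91}.

In this section a conjecture is a finite system with rational probabilities. A counterexample is an experiment of size $H$ whose acceptance probabilities on the two initial states differ by more than $\eps$. It is again a black box, running at unit cost per query. The teacher accepts if there is no counterexample.

\begin{theorem}\label{thm:bisim}
Suppose that the teacher's system has a homomorphism to a system with at most $n$ states. There is a learner which, with probability at least $1-\delta$, submits only conjectures with at most $n$ states and succeeds after at most $n$ equivalence queries. Its running time is polynomial in $n$, $H$, $|A|$, $|O|$, $1/\eps$ and $\log(1/\delta)$.
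\end{theorem}
No lower bound is assumed on transition probabilities, or on the distance between inequivalent states.

\section{Future Work}
\label{sec:fw}

For probabilistic systems, the learner of~\cite{BKR19} needs neither exact answers nor a finite quotient. Sampled successors and finite rank are enough, and the cost is polynomial.

Three limitations remain. First, the conjectures of Theorem~\ref{thm:main} are programs, and we obtain finite systems only under the assumption of Theorem~\ref{thm:bisim}. It would be useful to know which infinite systems allow small finite conjectures. Second, the degree of the polynomial is far too high for practice. Third, the method relies on linearity, and does not extend to the languages of non-deterministic or alternating automata. There, polynomial-time learning in full generality is ruled out under cryptographic assumptions~\cite{AK95}, so the task is to find a suitable parameter to replace the rank.

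\appendix

\section{Proofs of Section~\ref{sec:tests}}

\begin{proof}[of Lemma~\ref{lm:estimate}]
Let $\varphi=\diam{\sigma_1}_{m_1}\cdots\diam{\sigma_k}_{m_k}\top$ with $\sigma_i=(a_i,o_i)$. We may assume that $k\geq1$ and that all $m_i\leq B$. A \emph{trial} produces generations of states, counted with multiplicity. Generation $0$ consists of $x$. To obtain generation $i$, make $m_i$ successor queries with input $a_i$ at each member of generation $i-1$, and keep the successors that come with output $o_i$. The result of the trial is the size of generation $k$.

Suppose that $\varphi$ is $B$-bounded. Put $f_i=m_{i+1}\cdots m_k\,p_{\sigma_{i+1}\cdots\sigma_k}$, and let $Z_i$ be the sum of $f_i$ over generation $i$. Then $Z_0=\Sem{\varphi}(x)$, and $Z_k$ is the result. Since $f_{i-1}=m_i\diam{\sigma_i}f_i$, the sequence $(Z_i)$ is a martingale. Given the earlier generations, $Z_i$ is a sum of independent variables with values in $[0,B]$. Its conditional variance is therefore at most $BZ_{i-1}$. It follows that $\E Z_k=Z_0$ and $\mathrm{Var}\,Z_k\leq kBZ_0\leq kB^2$.

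The expected size of generation $i$ is $m_1\cdots m_i\,p_{\sigma_1\cdots\sigma_i}(x)\leq B$. So a trial makes at most $kB^2$ queries in expectation.

A \emph{batch} averages $L=\lceil 8kB^2/\eta^2\rceil$ trials, but stops and returns $0$ if it needs more than $8LkB^2$ queries. By the inequalities of Chebyshev and Markov, its error exceeds $\eta$ with probability at most $1/8+1/8$. The median of $\mathcal{O}(\log(1/\delta))$ batches has the required confidence. Because of the cut-off, the time bound holds for unbounded tests too. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:tame}]
Let $d=\dim F\leq n$. The states form a bounded set that spans $F^*$. Fix a determinant on $F^*$, and choose states $b_1,\dots,b_d$ for which its absolute value is at least half the supremum over all $d$-tuples of states. By Cramer's rule, every state is a combination of the $b_k$ with coefficients in $[-2,2]$. Hence $\|p_u\|\leq2\sum_k p_u(b_k)$ for every word $u$.

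Fix $i<j$ and condition on $w[0,i]=h$. Then $w[i,j]=u$ has probability $\pi_h(u)\,p(u\mid h)$, where $\pi_h$ is the scheduler $\pi$ continued after $h$. Therefore
\[
\E\bigl[\,\|\ell^w_{i,j}\|\bigm| h\,\bigr]\leq\sum_{u\in\Sigma^{j-i}}\pi_h(u)\,\|p_u\|
\leq2\sum_{k=1}^d\ \sum_{u\in\Sigma^{j-i}}\pi_h(u)\,p_u(b_k)=2d .
\]
The last step holds because each inner sum is the total probability of the traces from $b_k$ under $\pi_h$. By Markov's inequality, $\|\ell^w_{i,j}\|>\Lambda$ with probability at most $2n/\Lambda$. There are at most $H^2$ pairs $i<j$, and $\ell^w_{i,i}=1$.

At each step, the outputs of conditional probability below $1/\Lambda$ have total probability at most $|O|/\Lambda$. Altogether the failure probability is at most $(2nH^2+H|O|)/\Lambda$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lm:calibrate}]
The first claim follows from~\eqref{eq:scale}, since $v_j/v_i\leq8$ and $0\leq g^w_{i,j,\sigma}\leq\ell^w_{i,j}\leq\Lambda$.

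For the second, $u$ approximates $y=v_t\,p(\sigma_{t+1}\mid w[0,t])\geq1/(2\Lambda)$. So $y/2\leq u\leq3y/2$. In particular $u\geq1/B$, and $m_{t+1}=\lceil1/u\rceil$. We get $v_{t+1}=m_{t+1}y\geq y/u\geq2/3$. If $u\geq1$, then $v_{t+1}=y\leq v_t\leq4$. If $u<1$, then $m_{t+1}\leq2/u$, and $v_{t+1}\leq2y/u\leq4$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:hulls}}

\begin{proof}[of Lemma~\ref{lm:volume}]
Let $d\leq n$ be the dimension, which we may assume positive. Choose $e_1,\dots,e_d$ in the unit ball with determinant of maximal absolute value, and scale the determinant so that this value is $1$. Any $d$ vectors of norm at most $D$ then have determinant at most $D^d$ in absolute value.

We maintain a basis, starting from the vectors $(\rho/2n)e_j$. At step $i$, each of its members is an initial vector or one of $z_1,\dots,z_{i-1}$. Express $z_i$ in this basis. Suppose that all coefficients lie in $[-2,2]$. Then the terms with initial vectors have total norm at most $\rho$, and the other terms sum to an element of $\hull\{z_1,\dots,z_{i-1}\}$. This contradicts the hypothesis.

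So some coefficient exceeds $2$ in absolute value. Replacing the corresponding basis vector by $z_i$ at least doubles the absolute value of the determinant. After $k$ steps we have $2^k(\rho/2n)^d\leq D^d$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lm:jensen}]
Let $\Delta(z)=\dist(z,\hull(S))$. This function is convex, and it is at most $1$ on states. By~\eqref{eq:belief}, Jensen's inequality and the hypothesis,
\[
\sum_{i<H}\E\,\Delta(x_i)\ \geq\ \sum_{i<H}\E\,\Delta(\beta_{w[0,i]})\ >\ \eps\eta/4=2H\theta .
\]
If the conclusion failed, each term on the left would be at most $2\theta$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:learning}}

\begin{proof}[of Lemma~\ref{lm:eval}]
We regard $c\in\mathbb{R}^S$ also as the functional $c(f)=\sum_s c_sf(s)$. Note that $8n\leq B$. As the table is faithful, Lemma~\ref{lm:calibrate} gives $\|\Sem{\varphi}\|\leq B$ for each test $\varphi$ that has entries in $T$. For such $\varphi$ and $\|c\|_1\leq8n$ we have
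\begin{equation}\label{eq:entries}
|T(c,\varphi)-c(\Sem{\varphi})|\leq B\eta .
\end{equation}

\emph{There is a good solution.} Put $\alpha_i=v_i\beta_{w[0,i]}$, so that $\alpha_i(f)=m_1\cdots m_i\,(\diam{w[0,i]}f)(x_0)$. Then $\alpha_0=c_0$ and
\begin{equation}\label{eq:forward}
\alpha_i(f)=m_i\,\alpha_{i-1}(\diam{\sigma_i}f)\qquad(f\in F).
\end{equation}
By Definition~\ref{def:covered}(2) and $v_i\leq4$, there are $c^*_i\in\mathbb{R}^S$ with $\|c_i^*\|_1\leq8n$ that are within $4\eta$ of $\alpha_i$ in $F^*$. We take $c_0^*=c_0$. By~\eqref{eq:entries}, $|T(c_i^*,\varphi)-\alpha_i(\Sem{\varphi})|\leq5B\eta$. By~\eqref{eq:forward}, the objective~\eqref{eq:lp} at $c^*$ is therefore at most $(B+1)\cdot5B\eta\leq10B^2\eta$.

\emph{The chosen solution has small defects.} Let $c_1,\dots,c_t$ be the minimiser used by $\eval$. For $1\leq i\leq t$ define $d_i\in F^*$ by
\[
d_i(f)=m_i\,c_{i-1}(\diam{\sigma_i}f)-c_i(f).
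\]
Its norm is at most $(B+1)B\leq2B^2$. By minimality and~\eqref{eq:entries}, $|d_i(\Sem{\psi})|\leq12B^2\eta$ for all $\psi\in\Psi$. By~\eqref{eq:scale}, applied to the stored traces, each element of $G$ has the form $\lambda\Sem{\psi}$ with $\psi\in\Psi$ and $0<\lambda\leq8$. So on $\hull(G)$ we have $|d_i|\leq2n\cdot8\cdot12B^2\eta\leq24B^3\eta$. Definition~\ref{def:covered}(3) now gives
\[
|d_i(g)|\leq24B^3\eta+2B^2\eta\leq26B^3\eta\qquad(g\in G(w)).
\]

\emph{The defects add up.} For $0\leq i\leq t$ let $f_i=\Sem{\psi_{i,t,\sigma}}=(v_t/v_i)\,g^w_{i,t,\sigma}$. Then $|d_i(f_i)|\leq208B^3\eta$. Since $f_{i-1}=m_i\diam{\sigma_i}f_i$, we have $d_i(f_i)=c_{i-1}(f_{i-1})-c_i(f_i)$, and so
\[
\sum_{i=1}^t d_i(f_i)=f_0(x_0)-c_t(f_t).
\]
Here $f_0(x_0)$ is the true value of the test, and $c_t(f_t)$ is within $B\eta$ of $\eval(\psi_{0,t,\sigma})$ by~\eqref{eq:entries}. As $t<H$, the total error is at most $208HB^3\eta=\eps/(16H\Lambda)$. \qed
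\end{proof}

\begin{proof}[of Theorem~\ref{thm:conjecture}]
Let $w$ be covered, and put $\xi=\eps/(16H\Lambda)\leq1/(4\Lambda)$. By induction on $t<H$, using Lemmas~\ref{lm:eval} and~\ref{lm:calibrate} in turn, the multiplicities that the conjecture computes for $w[0,t]$ are calibrated for $w$.

Fix $t<H$, and write $h=w[0,t]$, $\sigma_{t+1}=(a,o)$ and $p=p(\sigma_{t+1}\mid h)$. By Lemma~\ref{lm:eval}, each number $u_{o'}$ in Definition~\ref{def:conj} is within $\xi$ of $v_t\,p((a,o')\mid h)$. Since $v_t\geq1/2$, $p\geq1/\Lambda$ and $|O|\leq\Lambda$,
\[
u_o\geq v_t\,p\,(1-2\Lambda\xi),\qquad \sum_{o'}u_{o'}\leq v_t\,(1+2\Lambda\xi).
\]
Hence $q(o\mid h,a)\geq(1-4\Lambda\xi)\,p=(1-\eps/(4H))\,p$. Multiplying over $t$, and by the common factor $\pi(w)$, gives $Q^\pi(w)\geq(1-\eps/4)P^\pi(w)$. The claim follows from $\TV(P^\pi,Q^\pi)=\sum_w\max(0,P^\pi(w)-Q^\pi(w))$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:invariant}]
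By Proposition~\ref{prop:tame}, under any scheduler a trace fails to be tame with probability at most $\delta/(3RN)$, which is at most $\eps/4$. At most $RN$ traces are stored, so all are tame except with probability $\delta/3$. Except with a further probability $\delta/3$, every estimate requested for a $B$-bounded test has error at most $\eta$. Suppose that both events occur. Since $\eta\leq1/(4\Lambda)$, Lemma~\ref{lm:calibrate} shows, by induction along each stored trace, that its multiplicities are calibrated and its tests are $B$-bounded. So every table is faithful.

Call a round \emph{productive} if, relative to the table at its start, it adds
\begin{enumerate}
\item[(a)] a state at distance more than $\theta$ from $\hull(S)$, or
\item[(b)] a tame trace $w$ for which some element of $G(w)$ is at distance more than $\eta$ from $\hull(G)$.
\end{enumerate}
Pick one witness from each productive round. The witnesses of kind (a) have norm at most $1$, and those of kind (b) have norm at most $\Lambda$. As $S$ and $G$ only grow, Lemma~\ref{lm:volume} applies to each of the two sequences. So at most $K$ rounds are productive.

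Now condition on the execution up to the moment at which a round receives $\pi$. Suppose that the table is faithful and that $\pi$ is a counterexample. By Theorem~\ref{thm:conjecture}, the trace is uncovered with probability greater than $3\eps/4$. It fails to be tame with probability at most $\eps/4$. So one of the following holds.
\begin{itemize}
\item Definition~\ref{def:covered}(2) fails with probability greater than $\eps/4$. By Lemma~\ref{lm:jensen}, each of the $M$ runs then yields (a) with probability greater than $\theta$.
\item With probability greater than $\eps/4$, the trace is tame and Definition~\ref{def:covered}(3) fails. Each of the $N$ runs then yields (b) with probability greater than $\eps/4$.
\end{itemize}
The runs are independent, and $(1-z)^k\leq1/(kz)$ for $0<z\leq1$. In both cases the round is therefore unproductive with probability at most $\delta/(3R)$. A union bound over the $R$ rounds completes the proof. \qed
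\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The numbers $N$, $M$, $\Lambda$, $1/\eta$ and $1/\theta$ are bounded by a fixed polynomial in $R$ and $J=nH|O|/(\eps\delta)$. So $K=\mathcal{O}(n\log(RJ))$, and the least $R$ with $R>K$ is $\mathcal{O}(n\log J)$. By Theorem~\ref{thm:invariant}, with probability at least $1-\delta$ the teacher cannot answer all $R$ conjectures with counterexamples. So it accepts one of them.

We have $|S|\leq1+RMH$ and $|\Psi|\leq1+RNH^2|\Sigma|$. Hence there are polynomially many estimates. Each takes polynomial time and is a rational of polynomial bit length. To compute $q(\cdot\mid h,a)$, a conjecture solves at most $H+|O|$ linear programs of polynomial size. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:fixed}]
Take the least $R$ with $\delta R>K$, which is again polynomial. Run all $R$ rounds, using $\pi$ in place of the teacher's answer, and return the conjecture of a uniformly random round. By Theorem~\ref{thm:invariant}, except with probability $\delta$, fewer than $\delta R$ of the conjectures have $\TV(P^\pi,Q^\pi)>\eps$. \qed
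\end{proof}

\section{Proof of Section~\ref{sec:bisim}}

\begin{proof}[of Theorem~\ref{thm:bisim}]
States are opaque, so replacing the system by a homomorphic image changes nothing that the learner or an experiment can observe. We may therefore assume that $|X|\leq n$. Put $\eta=\eps/(8Hn^2|A|)$.

A \emph{probe} is an experiment of size $H$ that may also use some fixed states held by the learner. Write $\tau(y)$ for the probability that the probe $\tau$ accepts the state $y$. The learner keeps a set $\Psi$ of probes, initially empty. The \emph{row} of a held state $y$ consists of estimates of $\tau(y)$, for $\tau\in\Psi$, obtained by repetition with error at most $\eta$.

\emph{Conjectures.} Each round starts afresh from $S=\{x_0\}$. For every $s\in S$, including those added on the way, and every $a\in A$, draw $L$ samples $(o_j,y_j)$ from $\gamma(s,a)$. If the row of $y_j$ is within $2\eta$ of the row of some $r\in S$ in all entries, put $r_j=r$. Otherwise add $y_j$ to $S$ and put $r_j=y_j$. Stop with failure if $|S|>n$. The conjecture has carrier $S$ and initial state $x_0$, and $\hat\gamma(s,a)$ is the empirical distribution of the pairs $(o_j,r_j)$.

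We run at most $n$ rounds. By standard concentration bounds, polynomially many samples ensure the following with probability at least $1-\delta$. All rows are accurate, and for each $(s,a)$ the empirical distribution of the pairs $(o_j,y_j)$ on the finite set $O\times X$ is within $\eps/(2H)$ of $\gamma(s,a)$ in total variation. Assume this from now on. Then distinct members of $S$ are distinct states, so $|S|\leq n$. Moreover $|\tau(y_j)-\tau(r_j)|\leq4\eta$ for all $\tau\in\Psi$.

\emph{Counterexamples.} Let $e$ be a counterexample, padded to make exactly $H$ queries. For $1\leq k\leq H$, $s\in S$, $a\in A$ and $o\in O$, the probe $\tau_{k,s,a,o}$ acts on a state $y$ as follows. It runs $e$ from $x_0$ and answers the first $k-1$ queries by sampling from $\hat\gamma$. The states returned are members of $S$, passed on under fresh names. If the $k$-th query is not $(s,a)$, the probe rejects. Otherwise it answers $(o,y)$, forwards all later queries to the real system, and returns the verdict of $e$. The learner adds these at most $Hn|A||O|$ probes to $\Psi$. No probe calls another, so each runs in polynomial time.

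\emph{Progress.} Let $P_k$ be the acceptance probability of $e$ when its first $k$ queries are answered from $\hat\gamma$ and the others by the real system. Since $|P_H-P_0|>\eps$, there is a $k$ with $|P_k-P_{k-1}|>\eps/H$. By construction,
\[
P_k=\sum_{s,a}\E_{(o,r)\sim\hat\gamma(s,a)}\,\tau_{k,s,a,o}(r),\qquad
P_{k-1}=\sum_{s,a}\E_{(o,y)\sim\gamma(s,a)}\,\tau_{k,s,a,o}(y).
\]
The values of $\tau_{k,s,a,o}$ lie between $0$ and the probability that the $k$-th query is $(s,a)$, and these probabilities sum to $1$. So replacing each $\gamma(s,a)$ by the empirical distribution of its samples changes $P_{k-1}$ by at most $\eps/(2H)$. Hence for some $s$, $a$ and $j$, the probe $\tau=\tau_{k,s,a,o_j}$ satisfies
\[
|\tau(r_j)-\tau(y_j)|>\frac{\eps}{2Hn|A|}=4n\eta .
\]

Consider the graph on $X$ that joins two states when their values differ by at most $4\eta$ on all probes in $\Psi$. Adding probes only removes edges. The states $y_j$ and $r_j$ were adjacent before the new probes were added. Afterwards they lie in different components, because $\tau$ changes by at most $4(n-1)\eta$ along a simple path. So each counterexample increases the number of components, and there are at most $n-1$ counterexamples. \qed
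\end{proof}

\end{document}
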